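# A short proof of the Moree–Stevenhagen theorem on the Lagarias sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moree and Stevenhagen determined, under GRH, the density of the primes that divide some term of the sequence 3, 1, 4, 5, 9, 14, …. We give a short proof of their theorem that handles the split and the inert primes of $\mathbf Q(\sqrt5)$ together. It reduces the problem to counting triples $(a,b,c)$ of residue classes for which $b$ lies in the ideal generated by $a$ and $c$.

## 1. Introduction

Lagarias [3] proved in 1985 that two thirds of all primes divide a Lucas number. He observed that his method breaks down when the initial values 2, 1 of the Lucas sequence are replaced by 3, 1, and he asked what happens in that case. The question resembles Artin's primitive root problem, which Hooley [1] had settled under the generalized Riemann hypothesis for Dedekind zeta functions (GRH). For recurrences with rational characteristic roots, Stephens [17] and Moree and Stevenhagen [9] found that such questions lead to rational multiples of the constant
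$$S=\prod_{\ell\text{ prime}}\Bigl(1-\frac{\ell}{\ell^3-1}\Bigr).$$
The question of Lagarias was answered by Moree and Stevenhagen in [10].

**Theorem.** *Put $x_0=3$, $x_1=1$ and $x_{k+1}=x_k+x_{k-1}$ for $k\ge1$. Under GRH, the primes dividing at least one $x_k$ have natural density*
$$\frac{1573727}{1569610}\cdot S=0.57747\ldots.$$

The proof in [10], the only earlier one known to us, has two separate halves. For the primes that split in $\mathbf Q(\sqrt5)$, the density is written, following Stephens, as a double Möbius series over a two-parameter family of fields. The degrees of these fields are computed, and the series is broken into ten sums that are evaluated by a theorem from [9]. The inert primes need a different argument, with towers of auxiliary base fields and a special discussion of 2, 5 and 11.

We replace both halves by one finite count. Section 2 attaches three residue classes to a Frobenius element, in the same way for split and inert primes. Section 3 shows that a single large modulus suffices for all but a small proportion of the primes, and Section 4 counts the triples. There is no Möbius inversion and no series to evaluate. All local factors, including those at 2, 5 and 11, come from the fact that $\mathbf P^2(\mathbf F_\ell)$ has $\ell^2+\ell+1$ points. Beyond basic algebraic number theory, we use only the Chebotarev density theorem and three classical estimates stated in Section 3.

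Several ingredients are borrowed. The reformulation (2.2), the prime-by-prime reading of $S$ and the use of traces of square roots occur in [10]. Describing a radical Galois group by affine maps subject to quadratic conditions is the method of Lenstra, Moree and Stevenhagen [6, 11]; for rank one tori, see Jones and Rouse [2] and Palenstijn [12, Chapter 6]. Passing to the limit from finitely many conditions follows Lenstra [5]. The estimate in Section 3 is Hooley's argument, which was adapted to quadratic fields by Roskam [13] and, in essentially the form used here, to Lucas sequences by Sanna [14]. Our contribution is to combine Lemmas 2.4 and 4.2 into a uniform computation of the density.

Proofs of GRH have been announced in recent preprints; see [7] and the references there. We have not checked them and do not use them. If they are correct, the theorem holds unconditionally.

## 2. Recurrences and Frobenius elements

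Throughout, $\ell$ denotes a prime and $p$ a prime greater than 11. Let $K=\mathbf Q(\sqrt5)$, with conjugation $z\mapsto\tilde z$, fundamental unit $\varepsilon=(1+\sqrt5)/2$ and ring of integers $\mathcal O=\mathbf Z[\varepsilon]$. With $\lambda=1-3\varepsilon$ we have
$$\sqrt5\,x_k=\tilde\lambda\varepsilon^k-\lambda\tilde\varepsilon^k,$$
as one checks for $k=0,1$. Define two elements of norm 1 by
$$r=\varepsilon/\tilde\varepsilon=-\varepsilon^2,\qquad q=\lambda/\tilde\lambda.$$
Since $\varepsilon$ has trace $1$ and norm $-1$, and $\lambda$ has trace $-1$ and norm $-11$, we have
$$r+2+r^{-1}=-1,\qquad q+2+q^{-1}=-1/11.\tag{2.1}$$

Let $G_p\subset(\mathcal O/p\mathcal O)^*$ be the group of elements of norm 1. For split $p$ it consists of the pairs $(z,z^{-1})$ in $\mathbf F_p^*\times\mathbf F_p^*$. For inert $p$ it consists of the solutions of $z^{p+1}=1$ in $\mathbf F_{p^2}$. In both cases $G_p$ is cyclic of order $p-(\frac5p)$, and it injects into the residue field of each prime over $p$. The formula for $x_k$ shows that
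$$p\text{ divides some }x_k\iff q\in\langle r\rangle\text{ in }G_p.\tag{2.2}$$

For an integer $n\ge1$, choose a primitive $n$-th root of unity $\zeta\in\mathbf C$, and choose $\rho,\theta\in\mathbf C$ with $\rho^n=r$ and $\theta^n=q$. The field
$$L_n=\mathbf Q(\zeta,\rho,\theta)$$
contains $K$ and is unramified at the primes not dividing $55n$. It is Galois over $\mathbf Q$, because $\tilde r=r^{-1}$ and $\tilde q=q^{-1}$.

For $\sigma\in\operatorname{Gal}(L_n/\mathbf Q)$, put $s=\sigma(\sqrt5)/\sqrt5=\pm1$. The multiplicative map $z\mapsto\sigma(z)^s$ fixes $\rho^n$, $\theta^n$ and $\zeta^n$. Hence there are unique $a,b,c\in\mathbf Z/n\mathbf Z$ with
$$\sigma(\rho)^s=\zeta^a\rho,\qquad\sigma(\theta)^s=\zeta^b\theta,\qquad\sigma(\zeta)^s=\zeta^c\zeta.\tag{2.3}$$
We call $(a,b,c)$ the *triple of* $\sigma$. The exponent $s$ makes the next lemma valid for split and inert primes alike.

**2.4. Lemma.** *Suppose that $p\nmid n$, and let $(a,b,c)$ be the triple of the Frobenius element of any prime $\mathfrak P$ of $L_n$ over $p$. Then there is a group isomorphism*
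$$G_p/G_p^n\longrightarrow(\mathbf Z/n\mathbf Z)/(c)$$
*that sends $r$ to $a$ and $q$ to $b$.*

**Proof.** Here $s=(\frac5p)$, so $N=sp-1$ equals $\pm\#G_p$. Modulo $\mathfrak P$, the equations (2.3) become
$$\rho^N\equiv\zeta^a,\qquad\theta^N\equiv\zeta^b,\qquad\zeta^N\equiv\zeta^c.$$
As $\zeta$ has order $n$ modulo $\mathfrak P$, we have $c\equiv N\bmod n$. Thus $(\mathbf Z/n\mathbf Z)/(c)=\mathbf Z/d\mathbf Z$ with $d=\gcd(n,N)$.

View $G_p$ inside the residue field of $\mathfrak P$. The map $z\mapsto z^{N/d}$ on $G_p$ has kernel $G_p^d=G_p^n$. Its image has order $d$, so it is generated by $\eta=\zeta^{n/d}$. The map sends $r$ to $(\rho^N)^{n/d}\equiv\eta^a$, and likewise $q$ to $\eta^b$. ∎

## 3. Primes of large index

Write $i_p=[G_p:\langle r\rangle]$. Lemma 2.4 detects whether $q$ lies in $\langle r\rangle G_p^n$, and this group equals $\langle r\rangle$ whenever $i_p$ divides $n$. We will take for $n$ the numbers
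$$n_y=\prod_{\ell\le y}\ell^{\,y},\qquad y\in\mathbf Z_{\ge11}.$$
The following proposition is our only use of GRH.

**3.1. Proposition.** *Under GRH, the set of primes $p$ with $i_p\nmid n_y$ has upper density $O(1/y)$.*

We need three classical estimates.

(A) *The effective Chebotarev theorem* ([4]; [16, Théorème 4 and Proposition 6]). Let $E/\mathbf Q$ be Galois of degree $D$ and unramified at the primes not dividing $M$, and let $C\subset\operatorname{Gal}(E/\mathbf Q)$ be stable under conjugation. Under GRH, the number of unramified primes up to $x\ge2$ with Frobenius in $C$ is
$$\frac{\#C}{D}\operatorname{Li}(x)+O\bigl(\#C\cdot\sqrt x\,\log(DMx)\bigr),$$
with an absolute implied constant.

(B) *The Brun–Titchmarsh inequality* [8, Theorem 2]. For $x>m$, an invertible residue class modulo $m$ contains at most $2x/(\varphi(m)\log(x/m))$ primes up to $x$.

(C) *Mertens's theorem.* The difference $\sum_{\ell\le x}1/\ell-\log\log x$ converges as $x\to\infty$.

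**Proof of 3.1.** If $i_p\nmid n_y$, then $i_p$ is divisible either by $\ell^y$ for some $\ell\le y$, or by a prime $\ell>y$. In the first case $p\equiv\pm1\bmod\ell^y$. Such $p$ have density at most $\sum_{\ell\le y}2/\varphi(\ell^y)\le4y2^{-y}$.

For the second case, fix $y$, let $x\to\infty$, and put $z_1=\sqrt x/\log^3x$ and $z_2=\sqrt x\log x$. We count the $p\le x$ for which $i_p$ has a prime factor $\ell$ in each of three ranges.

*The range $y<\ell\le z_1$.* As $\ell$ divides $p\pm1$, Lemma 2.4 applies with $n=\ell$. The group $G_p/\langle r\rangle G_p^\ell$ is non-trivial, so $a=c=0$. Let $E=\mathbf Q(\zeta,\rho)\subset L_\ell$ be the splitting field of $(X^\ell-r)(X^\ell-r^{-1})$. By (2.3), the Frobenius element either fixes all roots of this polynomial or inverts all of them. The automorphisms of $E$ with this property form a conjugation-stable set of size at most 2.

The degree of $E$ is at most $2\ell^2$ and is divisible by $\ell-1$. It is also divisible by $\ell$, since $r=-\varepsilon^2$ is not an $\ell$-th power in $K$. By (A) with $M=55\ell$, this range contributes at most
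$$\sum_{y<\ell\le z_1}\Bigl(\frac{2\operatorname{Li}(x)}{\ell(\ell-1)}+O(\sqrt x\log x)\Bigr)\le\frac2y\operatorname{Li}(x)+O\Bigl(\frac{x}{\log^2x}\Bigr).$$

*The range $z_1<\ell\le z_2$.* We have $p\equiv\pm1\bmod\ell$, so by (B) the contribution is
$$O\Bigl(\frac{x}{\log x}\sum_{z_1<\ell\le z_2}\frac1\ell\Bigr).$$
This is $o(x/\log x)$ by (C), because $\log z_2/\log z_1$ tends to 1.

*The range $\ell>z_2$.* The order $m$ of $r$ in $G_p$ is at most $(x+1)/z_2$, and $p$ divides the Fibonacci number $(\varepsilon^m-\tilde\varepsilon^m)/\sqrt5$. This positive integer is less than $2^m$, so it has fewer than $m$ prime factors. Summing over $m$, we find $O(x^2/z_2^2)=O(x/\log^2x)$ primes.

Altogether, the upper density is at most $4y2^{-y}+2/y$. ∎

## 4. Computation of the density

From now on $n=n_y$, so that $220$ divides $n$. Let $\chi_4$, $\chi_5$ and $\chi_{11}$ be the quadratic characters of conductors 4, 5 and 11. They give the action of $\operatorname{Gal}(\mathbf Q(\zeta)/\mathbf Q)=(\mathbf Z/n\mathbf Z)^*$ on $\sqrt{-1}$, $\sqrt5$ and $\sqrt{-11}$. The character $\chi_5$ is even, and the other two are odd.

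**4.1. Lemma.** *The map $\sigma\mapsto(a,b,c)$ is a bijection from $\operatorname{Gal}(L_n/\mathbf Q)$ to the set $T$ of triples in $(\mathbf Z/n\mathbf Z)^3$ for which $u=1+c$ is a unit and*
$$(-1)^a=\chi_4(u)\chi_5(u),\qquad(-1)^b=\chi_{11}(u)\chi_5(u).$$

**Proof.** From $\sigma(\zeta)=\zeta^{su}$ we see that $u$ is a unit and that $s=\chi_5(su)=\chi_5(u)$. The triple therefore determines $s$, and then $\sigma$ by (2.3).

By (2.3), the automorphism $\sigma$ multiplies $\rho^{n/2}+\rho^{-n/2}$ by $(-1)^a$. This number is a square root of $-1$ by (2.1), so $(-1)^a=\chi_4(su)=\chi_4(u)\chi_5(u)$. The same argument for $\theta^{n/2}+\theta^{-n/2}$, a square root of $-1/11$, gives the condition on $b$. We thus have an injection into $T$.

Put $F=\mathbf Q(\zeta)$. As $\#T=\varphi(n)n^2/4$, it remains to prove that $[L_n:F]\ge n^2/4$. By Kummer theory, this degree is the order of the subgroup of $F^*/F^{*n}$ generated by $r$ and $q$. So it suffices to show that a relation $r^iq^j=w^n$ with $w\in F$ forces $n$ to divide $2i$ and $2j$. We use the familiar absolute value argument for the real case of Schinzel's theorem on abelian binomials [15].

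The element $z=|w|^2\in F$ satisfies $z^n=r^{2i}q^{2j}$. Every automorphism $\tau$ of $F$ commutes with complex conjugation, so $\tau(z)=|\tau(w)|^2$ is positive. Moreover $\tau(z)^n$ equals $z^n$ if $\tau$ fixes $\sqrt5$, and $z^{-n}$ otherwise. Taking positive $n$-th roots, we find $\tau(z)=z$ in the first case and $\tau(z)=z^{-1}$ in the second. Hence $z$ is an element of $K$ of norm 1.

At the prime $\lambda\mathcal O$, the element $r$ has valuation 0, and $q$ has valuation 1 because $\lambda+\tilde\lambda=-1$. So $2j=nv$, where $v$ is the valuation of $z$. Now $(zq^{-v})^n=r^{2i}$, which shows that $zq^{-v}$ is a unit. It has norm 1, so it equals $\pm r^m$ for some integer $m$, and we obtain $2i=nm$. ∎

Call a triple $(a,b,c)$ of elements of a commutative ring *good* if $b$ lies in the ideal $(a,c)$, and *bad* otherwise.

**4.2. Lemma.** *Let $k\ge1$, and let $A\subset\mathbf F_\ell$ be non-empty. Among the triples in $(\mathbf Z/\ell^k\mathbf Z)^3$ with $(c\bmod\ell)\in A$, the fraction of bad triples is $0$ if $0\notin A$, and*
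$$\frac{\ell}{\#A}\cdot\frac{1-\ell^{-3k}}{\ell^2+\ell+1}\qquad\text{if }0\in A.$$

**Proof.** The zero triple is good. Any other triple is of the form $\ell^jw$ with $0\le j<k$ and $w\not\equiv0\bmod\ell$. The vector $w\bmod\ell$ is uniquely determined, and it defines a point of $\mathbf P^2(\mathbf F_\ell)$. The triple is bad exactly when $\ell^{j+1}$ divides both $a$ and $c$, that is, when this point is $(0:1:0)$.

All points arise equally often, since $\operatorname{GL}_3(\mathbf Z/\ell^k\mathbf Z)$ permutes them transitively. So there are $(\ell^{3k}-1)/(\ell^2+\ell+1)$ bad triples, and all of them have $c\equiv0\bmod\ell$. The number of triples with $(c\bmod\ell)\in A$ is $\#A\cdot\ell^{3k-1}$. ∎

**Proof of the Theorem.** Let $P_y$ be the set of primes $p$ with $q\in\langle r\rangle G_p^n$. By Lemma 2.4, a prime $p>y$ lies in $P_y$ if and only if the triple of a Frobenius element over $p$ is good, whichever such element is chosen. By the Chebotarev density theorem, the automorphisms with a good triple therefore form a union of conjugacy classes, and $P_y$ has a natural density $\delta_y$. By Lemma 4.1, this density is the fraction of good triples in $T$.

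By (2.2), every $p$ dividing a term of the sequence lies in $P_y$, and every $p\in P_y$ with $i_p\mid n$ divides a term. By Proposition 3.1, the upper and lower densities of the prime divisors of the sequence are both $\delta_y+O(1/y)$. It remains to compute the limit of $\delta_y$.

Divide $T$ into eight parts of equal size according to the signs
$$e_4=\chi_4(1+c),\qquad e_5=\chi_5(1+c),\qquad e_{11}=\chi_{11}(1+c).$$
By the Chinese remainder theorem, each part is a product over $\ell\le y$ of subsets of $(\mathbf Z/\ell^y\mathbf Z)^3$, and a triple is good if and only if all of its components are good. Lemma 4.2 gives the fraction of good triples in each factor. We record it up to an error $O(8^{-y})$, which is uniform in $\ell$.

For $\ell\ne2,5,11$, the only restriction is $c\not\equiv-1\bmod\ell$. Thus $\#A=\ell-1$ and $0\in A$, and the fraction is $1-\ell/(\ell^3-1)$.

For $\ell=5$ or $11$, the only restriction is $\chi_\ell(1+c)=e_\ell$. Thus $\#A=(\ell-1)/2$, and $0\in A$ exactly when $e_\ell=1$. The fraction is $1-2\ell/(\ell^3-1)$ if $e_\ell=1$, and $1$ otherwise.

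For $\ell=2$, the restrictions are
$$(-1)^a=e_4e_5,\qquad(-1)^b=e_{11}e_5,\qquad c\equiv e_4-1\bmod4.$$
If $e_4\ne e_5$, then $a$ is odd and every triple is good. If $e_4=e_5\ne e_{11}$, then $b$ alone is odd and every triple is bad. If the three signs agree, then $a$, $b$ and $c$ are even, and the triple is good if and only if $(a/2,b/2,c/2)$ is good modulo $2^{y-1}$. Lemma 4.2 applies to the halved triples, with $A=\{0\}$ if $e_4=1$ and $A=\{1\}$ if $e_4=-1$. The fractions are $5/7$ and $1$, respectively.

We collect the factors at 2, 5 and 11 in a table.

| $e_4$ | $e_5$ | $e_{11}$ | $\ell=2$ | $\ell=5$ | $\ell=11$ |
|:-:|:-:|:-:|:-:|:-:|:-:|
| $+$ | $+$ | $+$ | $5/7$ | $57/62$ | $654/665$ |
| $+$ | $+$ | $-$ | $0$ | $57/62$ | $1$ |
| $-$ | $+$ | $+$ | $1$ | $57/62$ | $654/665$ |
| $-$ | $+$ | $-$ | $1$ | $57/62$ | $1$ |
| $+$ | $-$ | $+$ | $1$ | $1$ | $654/665$ |
| $+$ | $-$ | $-$ | $1$ | $1$ | $1$ |
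| $-$ | $-$ | $+$ | $0$ | $1$ | $654/665$ |
| $-$ | $-$ | $-$ | $1$ | $1$ | $1$ |

The products of the three fractions in each row add up to
$$\frac{57}{62}\Bigl(1+\frac{12}7\cdot\frac{654}{665}\Bigr)+\Bigl(2+\frac{654}{665}\Bigr)=\frac{712671+861056}{288610}=\frac{1573727}{288610}.$$
Each part has at most $y$ local fractions, all in $[0,1]$, so
$$\delta_y=\frac18\cdot\frac{1573727}{288610}\prod_{\substack{\ell\le y\\ \ell\ne2,5,11}}\Bigl(1-\frac{\ell}{\ell^3-1}\Bigr)+O(y8^{-y}).$$
The factors of $S$ at 2, 5 and 11 have product
$$\frac57\cdot\frac{119}{124}\cdot\frac{1319}{1330}=\frac18\cdot\frac{1569610}{288610}.$$
Hence $\delta_y$ tends to $\dfrac{1573727}{1569610}\cdot S$ as $y\to\infty$. ∎

The first four rows of the table belong to the split primes and the last four to the inert primes. They contribute $\frac{712671}{1569610}S$ and $\frac{861056}{1569610}S=\frac{61504}{112115}S$, in agreement with the two densities computed separately in [10].
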